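\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{Ball}
\DeclareMathOperator{\rad}{radius}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Schul's Theorem on\\ Ahlfors-Regular Curves in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schul proved that, on a connected 1-Ahlfors-regular set in a metric space, the triple integral of the normalized excess in the triangle inequality is at most a constant times the length. We give a short, self-contained proof of this theorem and of its multiresolution and local forms. The nested cubes and martingale weights of the original argument are replaced by a count of local minima of the distance from a point to the curve. Between two close approaches to the point the curve has to turn around, and the total cost of turning is bounded by a direct integration.
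\end{abstract}

\section{Introduction}

The theorems to be proved, and the idea of the proof, are in subsection \ref{results}. Notation and some background come first.

\subsection{Basic definitions and notation}

\subsubsection*{Length, balls and multiresolution families}
Throughout, $(\M,\dist)$ is a metric space, $\ball(x,r)$ is a closed ball, $\cH^1$ is one-dimensional Hausdorff measure, and $|S|$ is the Lebesgue measure of $S\subset\R$. An \emph{$\epsilon$-net} for $K\subset\M$ is a maximal subset of $K$ whose points are at mutual distances greater than $\epsilon$. Given $A>1$ and a $2^{-n}$-net $X_n$ for $K$ for each $n\in\Z$, not necessarily nested, the associated \emph{multiresolution family} is
\[
\G^K=\{\ball(x,A2^{-n}):\ x\in X_n,\ n\in\Z\}.
\]

\subsubsection*{Ahlfors-regularity and the symbol $\lesssim$}
A set $\Gamma\subset\M$ with more than one point is \emph{1-Ahlfors-regular} with constant $C_0$ if
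\[
r/C_0\le \cH^1(\Gamma\cap\ball(x,r))\le C_0r
\]
for all $x\in\Gamma$ and all finite $r$ with $0<r\le\diam\Gamma$. The upper bound then holds for every $r>0$. We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$. The constant may depend only on the regularity constant of the set or curve at hand, and also on $A$ when $\G^K$ appears.

\begin{rem}
The definition in \cite{Sch} is printed with $r<\diam\Gamma$, but the proof there uses $r=\diam\Gamma$ as well, and this radius is needed. Indeed, $[0,N]$ with the metric $\min\{|s-t|,1\}$ is regular for $r<1$, uniformly in $N\ge2$. Its length is $N$, while the integral in Theorem \ref{thm1} is at least $(N-2)^3$.
\end{rem}

\subsubsection*{Triangle excess and Menger curvature}
Following \cite{Sch}, put
\[
\del_1(x,y,z)=\dist(x,y)+\dist(y,z)-\dist(x,z),
\]
and let $\del(\{x,y,z\})$ be the least value of $\del_1$ over the orderings of the three points. Then $\del$ is nonnegative, is 2-Lipschitz in each variable, and vanishes when two of the points coincide. For a Borel measure $\mu$ set
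\[
\cE(\mu)=\iiint\frac{\del(\{x,y,z\})}{\diam\{x,y,z\}^3}\,d\mu(x)\,d\mu(y)\,d\mu(z),
\]
the integrand being $0$ when $x=y=z$.

The \emph{Menger curvature} $c(x,y,z)$ is the reciprocal of the circumradius of a planar triangle with the same side lengths. Call a triple of distinct points \emph{$A$-balanced} if its longest side is at most $A$ times its shortest. For such triples Heron's formula gives
\begin{equation}\label{menger}
c^2(x,y,z)\le 6A^4\,\del(\{x,y,z\})\diam\{x,y,z\}^{-3}.
\end{equation}

\subsection{From $\R^d$ to metric spaces}

The results in this subsection are background and are not used in the proofs. In a Hilbert space, let $\beta_\Gamma(B)\diam B$ be the infimum over lines of the largest distance from $\Gamma\cap B$ to the line.

\begin{theorem}[\cite{Jon,Oki,SchH}]
If $\Gamma$ is a connected subset of a Hilbert space and $K\subset\Gamma$, then
$\sum_{B\in\G^K}\beta_\Gamma(B)^2\diam B\lesssim\cH^1(\Gamma)$.
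\end{theorem}

This is one half of the analyst's traveling salesman theorem, due to Jones in the plane, Okikiolu in $\R^d$, and Schul in infinite dimensions. David and Semmes \cite{DS} showed that a localized condition of this kind describes exactly the 1-Ahlfors-regular subsets of $\R^d$ that lie in connected 1-Ahlfors-regular sets. In a metric space, lines give way to Menger curvature.

\begin{theorem}[Hahlomaa; see \cite{Hah} and {\cite[Theorem 1.5]{Sch}}]
Let $K$ be a 1-Ahlfors-regular subset of a complete geodesic space, and let $A$ be sufficiently large. Suppose that the integral of $c^2$ over the $A$-balanced triples in $K\cap\ball(w,R)$ is $O(R)$, uniformly in $w\in K$ and $R>0$. Then $K$ lies in a connected 1-Ahlfors-regular set.
\end{theorem}

The converse is Schul's theorem \cite{Sch}, the subject of this paper. F\"assler and Violo \cite{FV} build on both directions in their characterizations of uniform 1-rectifiability. G.~C.~David and Schul \cite{DSc} adapt the cubes and the martingale of \cite{Sch} to doubling curves, with a supremum in place of an average and a necessary loss in the exponent. We know of no earlier proof of Schul's theorem that avoids this machinery.

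\subsection{Results}\label{results}

The next two statements are Theorems 1.8--1.11 of \cite{Sch}. In both, $\Gamma\subset\M$ is connected and 1-Ahlfors-regular, $\mu=\cH^1|_\Gamma$, and $\G^K$ is a multiresolution family for a set $K\subset\Gamma$. For a ball $B$ we abbreviate
\[
\kappa(B)=\rad(B)^{-3}\iiint_{B^3}\del(\{x,y,z\})\,d\mu(x)\,d\mu(y)\,d\mu(z).
\]
Section \ref{main} proves the global estimates, and Section \ref{local} the local ones.

\begin{theorem}[Schul]\label{thm1}
\[
\cE(\mu)\lesssim\cH^1(\Gamma)\qquad\text{and}\qquad\sum_{B\in\G^K}\kappa(B)\lesssim\cH^1(\Gamma).
\]
\end{theorem}

\begin{theorem}[Schul]\label{thm2}
For every $w\in\Gamma$ and $R>0$,
\[
\cE(\mu|_{\ball(w,R)})\lesssim R\qquad\text{and}\qquad
\sum_{B\in\G^K,\ B\subset\ball(w,R)}\kappa(B)\lesssim R.
\]
\end{theorem}

By \eqref{menger}, the integral of $c^2$ over $A$-balanced triples obeys the same bounds. Both theorems reduce quickly to a statement about parameterized curves.

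\begin{proposition}\label{prop}
Let $\gamma:[0,L]\to\M$ be 1-Lipschitz, and let $\ell(E)=|\gamma^{-1}(E)|$. Suppose that for some $C\ge1$
\begin{equation}\label{reg}
\ell(\ball(x,r))\le Cr\qquad\text{for all }x\in\M,\ r>0.
\end{equation}
Then $\cE(\ell)\lesssim L$, with a constant depending only on $C$.
\end{proposition}

Here is the idea. If the diameter of a triple is measured in the parameter interval, the bound follows from a cancellation (Lemma \ref{ordered}). The difficulty is that several arcs of $\gamma$ may cross the same ball. We move all points of the ball to an arc through its center, and pay their distance to that arc (Lemma \ref{move}). Integrated over all scales, the payment for a point $y$ is controlled by the number of pronounced local minima of $\dist(y,\gamma(\cdot))$ (Lemma \ref{distance}). Between two such minima the curve goes away from $y$ and comes back, so their number is controlled by Lemma \ref{ordered} again (Lemma \ref{count}).

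\section{Acknowledgment of sources}

The plan of comparing a ball with one arc through its center is taken from \cite{Sch}, and the separation of the bending of one arc from the presence of other arcs goes back to \cite{Oki}. Lemma \ref{ordered} is an integral form of the estimate for non-flat arcs in \cite[Section 3.2]{Sch}; our cancellation is a continuous version of the telescoping sum used there. Lemma \ref{move} does the job of the redistribution of mass in \cite[Section 3.3, Part I]{Sch}, with a different proof. The Appendix combines the classical parameterization argument, as presented in \cite{Sch}, with the joining of components in \cite[Section 4]{Sch}.

That minima and maxima of a function of one variable alternate is of course familiar. Its use in Lemmas \ref{count} and \ref{distance}, which replace all of \cite[Section 3.3, Part II]{Sch}, is new as far as we know.

\section{Proof of Theorem \ref{thm1}}\label{main}

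\subsection{Preliminaries and notation}\label{prelim}

If the points of $X\subset\Gamma$ are at mutual distances greater than $\epsilon$, then
\begin{equation}\label{pack}
\#X\lesssim 1+\epsilon^{-1}\diam X .
\end{equation}
Indeed, if $\#X\ge2$, the balls $\ball(x,\epsilon/2)$, $x\in X$, are disjoint, have $\mu$-measure at least $\epsilon/(2C_0)$, and lie in a ball of radius $\epsilon+\diam X$ centered on $\Gamma$.

In particular, a point lies in $\lesssim1$ balls of $\G^K$ of each radius. A ball containing $x,y,z$ has radius at least $\frac12\diam\{x,y,z\}$. Summing a geometric series, we get
\begin{equation}\label{sum}
\sum_{B\in\G^K,\ x,y,z\in B}\rad(B)^{-3}\lesssim\diam\{x,y,z\}^{-3}.
\end{equation}
So the second inequality of Theorem \ref{thm1} follows from the first.

The first inequality involves only the metric space $\Gamma$. By the Kuratowski isometric embedding into $\ell_\infty(\Gamma)$, we may regard $\Gamma$ as a subset of a Banach space. The following standard lemma is proved in the Appendix.

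\begin{lemma}\label{param}
Let $\Gamma$ be a connected 1-Ahlfors-regular subset of a Banach space $\M$, and let $w\in\Gamma$, $R>0$. There is a 1-Lipschitz map $\gamma:[0,L]\to\M$, with $L\lesssim R$, whose image contains $\Gamma\cap\ball(w,R)$ and which satisfies \eqref{reg} with $C\lesssim1$.
\end{lemma}

A 1-Lipschitz map does not increase $\cH^1$, so for this curve
\begin{equation}\label{dom}
\mu|_{\ball(w,R)}\le\ell .
\end{equation}
In Theorem \ref{thm1} we may assume $\cH^1(\Gamma)<\infty$, and connectedness gives $\diam\Gamma\le\cH^1(\Gamma)$. Taking $R=\diam\Gamma$, we see that it is enough to prove Proposition \ref{prop}.

For the rest of this section, $\gamma$, $\ell$ and $C$ are as in that proposition. Note that \eqref{reg} extends to $r=0$, and that an interval which $\gamma$ maps into a ball of radius $r$ has length at most $Cr$. Write
\[
T=\{(s,t,u):0\le s<t<u\le L\},\qquad \delta(s,t,u)=\del_1(\gamma(s),\gamma(t),\gamma(u))\ge0.
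\]

\subsection{Triples ordered along the curve}

\begin{lemma}\label{ordered}
$\displaystyle\iiint_T\frac{\delta(s,t,u)}{(u-s)^3}\,ds\,dt\,du\le\frac L2$.
\end{lemma}

\begin{proof}
Restrict the integral to $u-s>\epsilon$ and split $\delta$ into its three terms, each of which now has a finite integral. In each term, integrate out the variable on which the distance does not depend, and collect the coefficient of $\dist(\gamma(a),\gamma(b))$ for $a<b$. Each of the two positive terms contributes at most
\[
\int_{\max\{b-a,\epsilon\}}^\infty\frac{dv}{v^3}=\frac1{2\max\{b-a,\epsilon\}^2}.
\]
The negative term contributes $-(b-a)^{-2}$ if $b-a>\epsilon$, and $0$ otherwise. The total coefficient is thus at most $0$ for $b-a>\epsilon$ and at most $\epsilon^{-2}$ for $b-a\le\epsilon$. Since $\dist(\gamma(a),\gamma(b))\le b-a$, the restricted integral is at most $L\epsilon^{-2}\int_0^\epsilon v\,dv=L/2$. Let $\epsilon\to0$.
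\end{proof}

\subsection{Close approaches to a point}

For $y\in\M$ consider the 1-Lipschitz function
\[
f_y(s)=\dist(y,\gamma(s)),\qquad s\in[0,L].
\]
Call $p\in[0,L]$ a \emph{dip} of $f_y$ if $p$ is the leftmost minimum point of $f_y$ on the connected component of $\{f_y\le4f_y(p)\}$ that contains $p$.

\begin{lemma}\label{count}
There is a Borel function $N$ with $\int N\,d\ell\lesssim L$ such that, for every $y$, the function $f_y$ has at most $N(y)$ dips.
\end{lemma}

\begin{proof}
Set
\[
e(y)=\iiint_T\frac{\delta(s,t,u)}{(u-s)^4}\,\mathbf 1_{\{f_y(s)\le u-s\}}\,ds\,dt\,du .
\]
By \eqref{reg} we have $\ell\{y:f_y(s)\le u-s\}\le C(u-s)$, so Lemma \ref{ordered} gives $\int e\,d\ell\le CL/2$.

Let $p<q$ be dips of $f=f_y$, and let $h=f(m)$ be the maximum of $f$ on $[p,q]$, attained at $m$. Then
\[
h>4\max\{f(p),f(q)\}.
\]
Otherwise $[p,q]$ would lie in the component attached to the dip with the larger value of $f$ (take $q$ in case of a tie), and that dip would not be the leftmost minimum point of its component.

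It follows that $m-p$ and $q-m$ both exceed $3h/4$. Also $q-p\le Ch$, because $\gamma([p,q])\subset\ball(y,h)$. Hence the box
\[
s\in[p,\,p+\tfrac h{12}],\qquad t\in[m,\,m+\tfrac h{12}],\qquad u\in[q-\tfrac h{12},\,q]
\]
lies in $T$. On it we have $f(s),f(u)\le h/3$, $f(t)\ge 11h/12$ and $h\le u-s\le Ch$. In particular $f(s)\le u-s$, and by the triangle inequality
\[
\delta(s,t,u)\ge\bigl(f(t)-f(s)\bigr)+\bigl(f(t)-f(u)\bigr)-\bigl(f(s)+f(u)\bigr)\ge\frac h2 .
\]
So the contribution of the box to $e(y)$ is at least
\[
\Bigl(\frac h{12}\Bigr)^3\frac{h/2}{(Ch)^4}=\frac1{3456\,C^4}.
\]
Given dips $p_1<\dots<p_n$, the $n-1$ boxes of consecutive pairs are disjoint, since $p_i<t<p_{i+1}$ on the $i$-th box. As $\ell$ has total mass $L$, we may take $N=1+3456\,C^4e$.
\end{proof}

For $t\in[0,L]$ and $r>0$ define
\begin{gather*}
B(t,r)=\ball(\gamma(t),r),\qquad I(t,r)=[t-4Cr,\,t+4Cr]\cap[0,L],\\
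D(t,r)=\int_{B(t,r)}\dist\bigl(y,\gamma(I(t,r))\bigr)\,d\ell(y).
\end{gather*}

\begin{lemma}\label{distance}
$\displaystyle\int_0^\infty\!\!\int_0^L D(t,r)\,dt\,\frac{dr}{r^3}\lesssim L$.
\end{lemma}

\begin{proof}
Suppose $y\in B(t,r)$, that is, $f_y(t)\le r$. Let $J$ be the component of $\{f_y\le4r\}$ containing $t$. Then $|J|\le4Cr$, so $J\subset I(t,r)$. Let $p$ be the leftmost minimum point of $f_y$ on $J$. Since $f_y(p)\le r$, the component of $\{f_y\le4f_y(p)\}$ containing $p$ lies in $J$, and so $p$ is a dip. Moreover $\dist(y,\gamma(I(t,r)))\le f_y(p)$.

Thus, whenever $N(y)<\infty$, we have for all $t$ and $r$
\[
\mathbf 1_{B(t,r)}(y)\,\dist\bigl(y,\gamma(I(t,r))\bigr)\le
\sum_{p\text{ a dip of }f_y}f_y(p)\,\mathbf 1_{\{r\ge f_y(p)\}}\,\mathbf 1_{\{|t-p|\le4Cr\}} .
\]
Integrate against $dt\,dr/r^3$. A dip with $f_y(p)=0$ contributes nothing, and any other dip contributes at most
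\[
f_y(p)\int_{f_y(p)}^\infty 8Cr\,\frac{dr}{r^3}=8C.
\]
The total is at most $8CN(y)$. Now integrate in $y$ and apply Lemma \ref{count}.
\end{proof}

\subsection{From a ball to a single arc}

\begin{lemma}\label{move}
Let $F:\M\to[0,\infty)$ be 2-Lipschitz with $F(\gamma(t))=0$. Then for every $r>0$
\[
\int_{B(t,r)}F\,d\ell\le4D(t,r)+2C\int_{I(t,r)}F(\gamma(s))\,ds .
\]
\end{lemma}

\begin{proof}
Write $I=I(t,r)$ and $S_y=\{s\in I:f_y(s)\le F(y)/4\}$. We claim that
\begin{equation}\label{pointwise}
F(y)/4\le\dist(y,\gamma(I))+|S_y| .
\end{equation}
We may assume that $a=\dist(y,\gamma(I))$ is less than $F(y)/4$. On $I$, the function $f_y$ takes the value $a$ and the value $f_y(t)\ge F(y)/2$. Hence it maps $S_y$ onto $[a,F(y)/4]$. Since it is 1-Lipschitz, \eqref{pointwise} follows.

If $s\in S_y$ then $F(\gamma(s))\ge F(y)-2f_y(s)\ge2f_y(s)$. By Fubini's theorem and \eqref{reg},
\[
\int|S_y|\,d\ell(y)\le\int_I\ell\bigl(\ball(\gamma(s),\tfrac12F(\gamma(s)))\bigr)\,ds\le\frac C2\int_IF(\gamma(s))\,ds .
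\]
It remains to integrate \eqref{pointwise} over $B(t,r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Use $d^{-3}=3\int_d^\infty r^{-4}\,dr$ with $d=\diam\{x,y,z\}$, and write $x=\gamma(t)$. This gives
\[
\cE(\ell)\le3\int_0^\infty\!\!\int_0^L\Bigl(\iint_{B(t,r)^2}\del(\{\gamma(t),y,z\})\,d\ell(y)\,d\ell(z)\Bigr)dt\,\frac{dr}{r^4}.
\]
As a function of either $y$ or $z$, the integrand is nonnegative, is 2-Lipschitz, and vanishes at $\gamma(t)$. Apply Lemma \ref{move} first in $y$ and then in $z$. With $B=B(t,r)$ and $I=I(t,r)$, we get
\begin{align*}
\iint_{B^2}\del(\{\gamma(t),y,z\})\,d\ell(y)\,d\ell(z)
&\lesssim\ell(B)D(t,r)+\int_I\int_B\del(\{\gamma(t),\gamma(s),z\})\,d\ell(z)\,ds\\
&\lesssim\bigl(\ell(B)+|I|\bigr)D(t,r)+\iint_{I^2}\del(\{\gamma(t),\gamma(s),\gamma(u)\})\,du\,ds .
\end{align*}
Since $\ell(B)+|I|\le9Cr$, the first term contributes $\lesssim L$ to $\cE(\ell)$, by Lemma \ref{distance}. In the second term, $s,u\in I(t,r)$ forces $r\ge\diam\{s,t,u\}/(8C)$. After integration in $r$, its contribution is therefore at most a constant times
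\[
\iiint_{[0,L]^3}\frac{\del(\{\gamma(s),\gamma(t),\gamma(u)\})}{\diam\{s,t,u\}^3}\,ds\,dt\,du
\le6\iiint_T\frac{\delta(s,t,u)}{(u-s)^3}\,ds\,dt\,du\le3L,
\]
by Lemma \ref{ordered}. This proves the proposition, and with it Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{local}

Embed $\Gamma$ in a Banach space as before, and apply Lemma \ref{param} with the given $w$ and $R$. By \eqref{dom} and Proposition \ref{prop},
\[
\cE(\mu|_{\ball(w,R)})\le\cE(\ell)\lesssim L\lesssim R .
\]
The balls $B\subset\ball(w,R)$ contain only triples from $\ball(w,R)$. So by \eqref{sum}, the sum of $\kappa(B)$ over these balls is $\lesssim\cE(\mu|_{\ball(w,R)})\lesssim R$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{param}}

Fix $0<\epsilon<R/6$ and an $\epsilon$-net $X$ for $\Gamma$. Let $G$ be the graph on $X$ in which distinct points are adjacent when their distance is at most $3\epsilon$. By \eqref{pack}, its degrees are $\lesssim1$. It is connected: if $X$ split into two nonempty parts with no edge between them, the open $\frac32\epsilon$-neighborhoods of the parts would disconnect $\Gamma$.

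The subgraph induced on $X\cap\ball(w,3R)$ has $\lesssim R/\epsilon$ vertices and edges. Let $G_1,\dots,G_k$ be those of its components that have a vertex in $\ball(w,2R)$. If $k\ge2$, then, as $G$ is connected, each $G_i$ has a vertex adjacent to a point outside $\ball(w,3R)$. So $G_i$ has two vertices at distance at least $R-3\epsilon\ge R/2$, and hence has at least $R/(6\epsilon)$ vertices. Therefore $k\lesssim1$.

Doubling the edges of $G_i$ and taking an Euler circuit gives a walk that visits all its vertices and uses each edge twice. List these $k$ walks one after another, join consecutive vertices by line segments, and travel at unit speed. The resulting path $\gamma_\epsilon:[0,L_\epsilon]\to\M$ consists of $\lesssim R/\epsilon$ edges of length at most $3\epsilon$ and $k-1$ connecting segments of length at most $6R$. Thus $L_\epsilon\lesssim R$. Every point of $\Gamma\cap\ball(w,R)$ is within $\epsilon$ of the path.

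By \eqref{pack} and the degree bound, a ball of radius $r$ meets $\lesssim1+r/\epsilon$ of the edges, each in length at most $\min\{2r,3\epsilon\}$. It meets each connecting segment in length at most $2r$. Hence
\begin{equation}\label{approx}
|\{s\in[0,L_\epsilon]:\gamma_\epsilon(s)\in\ball(x,r)\}|\lesssim r\qquad\text{for all }x\in\M,\ r>0 .
\end{equation}

By \eqref{pack}, the set $\Gamma\cap\ball(w,3R)$ is totally bounded. Its closed convex hull, which contains all the paths, is therefore compact. Extend each $\gamma_\epsilon$ to be constant after time $L_\epsilon$. By the Arzel\`a--Ascoli theorem, along some sequence $\epsilon\to0$ we have $L_\epsilon\to L\lesssim R$ and $\gamma_\epsilon\to\gamma$ uniformly. The limit is 1-Lipschitz and constant after time $L$, and the compact set $\gamma([0,L])$ contains $\Gamma\cap\ball(w,R)$. Finally, given $x$ and $r$, for all small $\epsilon$ in the sequence we have
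\[
|\{s\in[0,L]:\gamma(s)\in\ball(x,r)\}|\le|L-L_\epsilon|+|\{s\in[0,L_\epsilon]:\gamma_\epsilon(s)\in\ball(x,2r)\}| .
\]
Letting $\epsilon\to0$ and using \eqref{approx} gives \eqref{reg}. \qed

\begin{thebibliography}{Sch07b}

\bibitem[DS91]{DS}
G.~David and S.~Semmes.
Singular integrals and rectifiable sets in $\R^n$: au-del\`a des graphes lipschitziens.
\emph{Ast\'erisque} 193, 1991.

\bibitem[DSc21]{DSc}
G.~C.~David and R.~Schul.
A sharp necessary condition for rectifiable curves in metric spaces.
\emph{Rev. Mat. Iberoam.} 37, 2021. arXiv:1902.04030.

\bibitem[FV25]{FV}
K.~F\"assler and I.~Y.~Violo.
On various Carleson-type geometric lemmas and uniform rectifiability in metric spaces: Part 1.
\emph{Rev. Mat. Iberoam.} 41:2003--2054, 2025.

\bibitem[Hah07]{Hah}
I.~Hahlomaa.
Curvature integral and Lipschitz parametrization in 1-regular metric spaces.
\emph{Ann. Acad. Sci. Fenn. Math.} 32:99--123, 2007.

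\bibitem[Jon90]{Jon}
P.~W.~Jones.
Rectifiable sets and the traveling salesman problem.
\emph{Invent. Math.} 102:1--15, 1990.

\bibitem[Oki92]{Oki}
K.~Okikiolu.
Characterization of subsets of rectifiable curves in $\R^n$.
\emph{J. London Math. Soc. (2)} 46:336--348, 1992.

\bibitem[Sch07a]{Sch}
R.~Schul.
Ahlfors-regular curves in metric spaces.
\emph{Ann. Acad. Sci. Fenn. Math.} 32:437--460, 2007.
Section and theorem numbers refer to arXiv:math/0605454.

\bibitem[Sch07b]{SchH}
R.~Schul.
Subsets of rectifiable curves in Hilbert space---the analyst's TSP.
\emph{J. Anal. Math.} 103:331--375, 2007.

\end{thebibliography}
\end{document}
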